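\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\rho}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fh}{\mathfrak h}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the Huang--Yang formula\\ for the low-density Fermi gas}
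\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Huang--Yang formula for the ground state energy of a dilute gas of spin $1/2$ fermions with repulsive short-range interactions, a theorem of Giacomelli, Hainzl, Nam and Seiringer. Both the lower and the upper bound are proved. For the lower bound we count each state in a thin shell around the Fermi surface both as a particle and as a hole. This removes the need for a priori estimates and for a separate renormalization of the cubic terms. The error at density $\rho$ improves from $O(\rho^{7/3+1/120})$ to $O(\rho^{8/3}(\ln\rho)^2)$.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Consider a Fermi gas in three dimensions with spin densities $\rho_\up=\rho_\dn=\rho/2$ and a repulsive interaction of scattering length $a$. According to a calculation of Huang and Yang \cite{HY} from 1957, its ground state energy per unit volume at low density is
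\begin{equation}\label{eq:HY}
\frac35(3\pi^2)^{2/3}\rho^{5/3}+2\pi a\rho^2+\frac4{35}(11-2\ln2)(9\pi)^{2/3}a^2\rho^{7/3}+o(\rho^{7/3}).
\end{equation}
For general spin densities, with Fermi momenta $k_F^\sigma=(6\pi^2\rho_\sigma)^{1/3}$, the three terms become
\[
e_{\rm HY}(\rho_\up,\rho_\dn)=\frac35(6\pi^2)^{2/3}\big(\rho_\up^{5/3}+\rho_\dn^{5/3}\big)+8\pi a\rho_\up\rho_\dn+I,
\]
where
\begin{equation}\label{eq:I}
I=\frac{a^2}{8\pi^7}\int_{\R^3}dp\int_{|r|\le k_F^\up}dr\int_{|r'|\le k_F^\dn}dr'
\bigg(\frac1{2|p|^2}-\frac{\mathbf 1_{\{|r+p|>k_F^\up\}}\mathbf 1_{\{|r'-p|>k_F^\dn\}}}{|r+p|^2-|r|^2+|r'-p|^2-|r'|^2}\bigg).
\end{equation}
This integral is known in closed form (\cite{Kanno}, \cite[Appendix B]{GHNS1}). It equals $a^2\rho_\up^{7/3}F(\rho_\dn/\rho_\up)$ with
\begin{align*}
F(x)=\frac{(6\pi^2)^{1/3}}{35}\bigg(&16x^{7/3}\ln x-48(x^{7/3}+1)\ln(1+x^{1/3})\\
&+6\big(15x^{1/3}-4x^{2/3}+33x+33x^{4/3}-4x^{5/3}+15x^2\big)\\
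&+21\big(1-6x^{2/3}+5x+5x^{4/3}-6x^{5/3}+x^{7/3}\big)\ln\frac{|1-x^{1/3}|}{1+x^{1/3}}\bigg).
\end{align*}
The limiting value $F(1)=\frac{48}{35}(11-2\ln2)(6\pi^2)^{1/3}$ gives the coefficient in \eqref{eq:HY}.

Lieb, Seiringer and Solovej \cite{LSS} established the first two terms. Other proofs and better error bounds followed in \cite{FGHP,Gia1,Lau,Gia2}. Giacomelli, Hainzl, Nam and Seiringer obtained the third term, first as an upper bound with error $O(\rho^{7/3+1/9})$ \cite{GHNS1}, and then as a lower bound with error $O(\rho^{7/3+1/120})$ for comparable spin densities \cite{GHNS2}. Chen, Wu and Zhang \cite{CWZ} gave another derivation for smooth potentials, which uses three successive unitary transformations and also covers low positive temperatures. The purpose of this paper is to give a much shorter proof of the theorem of \cite{GHNS2}.

The model is the following. Let $\Lambda=[-L/2,L/2]^3$ carry periodic boundary conditions, so that differences of positions are always reduced to $\Lambda$, and let
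\[
H_N=-\sum_{j=1}^N\Delta_{x_j}+\sum_{i<j}V(x_i-x_j)\qquad\text{on }\ {\textstyle\bigwedge^N}L^2(\Lambda,\mathbb C^2).
\]

\begin{assumption}\label{ass}
The function $V\in L^2(\R^3)$ is radial, satisfies $V\ge0$, and vanishes for $|x|>R_0$.
\end{assumption}

We take $L>2R_0$. Let $\fh$ be the subspace with $N_\sigma$ particles of spin $\sigma\in\{\up,\dn\}$, and let $E_L(N_\up,N_\dn)$ be the bottom of the spectrum of $H_N$ on $\fh$. The energy density $e(\rho_\up,\rho_\dn)$ is the limit of $L^{-3}E_L(N_\up,N_\dn)$ as $L\to\infty$ with $N_\sigma/L^3\to\rho_\sigma$. This limit exists and does not depend on the sequence \cite{Robinson,Ruelle}. The scattering length is defined by
\begin{equation}\label{eq:scat}
8\pi a=\int_{\R^3}V(1-\varphi),\qquad\text{where}\quad -2\Delta\varphi=V(1-\varphi),\quad \lim_{|x|\to\infty}\varphi(x)=0.
\end{equation}

\begin{theorem}[Huang--Yang formula]\label{thm}
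Let $V$ satisfy Assumption \ref{ass}. There are constants $C,\rho_0>0$, depending only on $V$, such that for all $\rho_\up,\rho_\dn>0$ with $\rho=\rho_\up+\rho_\dn\le\rho_0$,
\begin{equation}\label{eq:main}
-C\rho^{8/3}\le e(\rho_\up,\rho_\dn)-e_{\rm HY}(\rho_\up,\rho_\dn)\le C\rho^{8/3}(\ln\rho)^2 .
\end{equation}
In particular, $e(\rho/2,\rho/2)$ has the expansion \eqref{eq:HY}.
\end{theorem}

This contains \cite[Theorem 1.2]{GHNS2}, with a smaller error and no condition on $\rho_\up/\rho_\dn$. The order $\rho^{8/3}$ is the one at which equal spins begin to interact \cite{LS}. We quote only the existence of the thermodynamic limit, the basic properties of $\varphi$, and the closed form of \eqref{eq:I}. The last of these serves only to make the coefficient explicit.

Several tools come from earlier work. As in \cite{GHNS2}, the lower bound results from completing one square in the interaction and one in the kinetic energy. The first step has its origin in work on bosons \cite{FS}. For the second, see also \cite{HPR,CHN} and the sum-of-squares form of perturbation theory in \cite{Hastings}. It relies on bounding the square of a cubic operator by an anticommutator, an idea of Bell \cite{Bell} used in \cite{Chr,CHN,GHNS2}. We factorize energy denominators by a time integral as in \cite{GHNS1}. Our trial state is of the type introduced in \cite{FGHP,GHNS1}, but involves only one unitary, as does the state used for soft two-dimensional potentials in \cite{HSS}. The simplification comes from two further choices, explained in Section \ref{sec:heur}.

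\section{Key ingredients in the proof}

\noindent{\bf Notation.} We put $\kappa=\rho^{1/3}$ and $\Lambda^*=(2\pi/L)\mathbb Z^3$, and write $|X|^2=X^*X$. Constants $C$ are independent of $L$, of the densities, and of the parameter $\eps$ introduced below. Except in the upper bound, they depend on $V$ only through $R_0$. Throughout, $\rho$ is small, and $L$ is large depending on $V$, $\rho_\up$, $\rho_\dn$ and $\eps$. Operator inequalities are inequalities of quadratic forms on $\fh$. For $Y\ge0$, the notation $X=O(Y)$ means $|\langle\psi,X\psi\rangle|\le C\langle\psi,Y\psi\rangle$.

\subsection{Particles and holes}

Let $\xi_\sigma(k)=|k|^2-(k_F^\sigma)^2$, and note that $k_F^\sigma\le4\kappa$. We take the thermodynamic limit with $N_\sigma=\#\{k\in\Lambda^*:\xi_\sigma(k)\le0\}$. In terms of the usual annihilation operators $a_{x,\sigma}=L^{-3/2}\sum_{k\in\Lambda^*}e^{ik\cdot x}\hat a_{k,\sigma}$, we have $H_N=\mathcal K+\cV_{\up\dn}+\cV_\parallel$, where $\mathcal K=\sum_{\sigma,k}|k|^2|\hat a_{k,\sigma}|^2$ and
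\[
\cV_{\up\dn}=\int dx\,dy\,V(x-y)|a_{y,\dn}a_{x,\up}|^2,\qquad
\cV_\parallel=\frac12\sum_\sigma\int dx\,dy\,V(x-y)|a_{y,\sigma}a_{x,\sigma}|^2 .
\]

\begin{definition}[Overlapping particles and holes]
Let $0\le\eps\le\kappa^2$ and $\delta=\kappa\eps+\kappa^4$. We define two species of holes and two species of particles by
\begin{align*}
c_1(k)&=\hat a^*_{-k,\up}\ \text{ on }K_1=\{\xi_\up\le\eps\},&
c_2(k)&=\hat a^*_{-k,\dn}\ \text{ on }K_2=\{\xi_\dn\le\eps\},\\
c_3(k)&=\hat a_{k,\dn}\ \text{ on }K_3=\{\xi_\dn>-\eps\},&
c_4(k)&=\hat a_{k,\up}\ \text{ on }K_4=\{\xi_\up>-\eps\}.
\end{align*}
These sets overlap in the shells $S_\sigma=\{-\eps<\xi_\sigma\le\eps\}$. We write $\xi_j=\xi_\sigma$ and $S_j=S_\sigma$ if species $j$ has spin $\sigma$. Sums over a momentum of species $j$ run over $K_j\cap\Lambda^*$. With $\lambda_j(k)=(|\xi_j(k)|-\eps)_++\delta$, let
\[
\bH_0=\sum_{j=1}^4\sum_k\lambda_j(k)|c_j(k)|^2,\qquad
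\cN=\sum_{j=1}^4\sum_{k\notin S_j}|c_j(k)|^2,\qquad
\cE=\rho\,\cN+\delta^2L^3 .
\]
\end{definition}

Thus $\cN$ counts only the excitations away from the shells. In spite of the overlap,
\begin{equation}\label{eq:CAR}
\{c_i(k),c_j^*(k')\}=\delta_{i,j}\delta_{k,k'} .
\end{equation}
Moreover $\{c_i(k),c_j(k')\}=0$ unless $i+j=5$ and $k=-k'\in S_j$.

Let $E_0=\sum_\sigma\sum_{\xi_\sigma(k)\le0}|k|^2$. On $\fh$ we have
\[
\mathcal K=E_0+\sum_\sigma\Big(\sum_{\xi_\sigma(k)>0}\xi_\sigma(k)\,|\hat a_{k,\sigma}|^2+\sum_{\xi_\sigma(k)\le0}|\xi_\sigma(k)|\,|\hat a^*_{k,\sigma}|^2\Big).
\]
Away from the shells $|\xi_j|=\lambda_j+\eps-\delta$, while each state in a shell contributes $\delta(\hat a^*\hat a+\hat a\hat a^*)=\delta$ to $\bH_0$. With $\#$ counting lattice points, it follows that
\begin{equation}\label{eq:kin}
\mathcal K\ge E_0+\bH_0+(\eps-\delta)\cN-\delta\,(\#S_\up+\#S_\dn),\qquad\text{with equality if }\eps=0 .
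\end{equation}

\begin{definition}[Local fields]
Let $W=V(1-\varphi)$, $\hat W(k)=\int W(x)e^{-ik\cdot x}dx$ and $b=\int W\varphi$. With $w_3=\hat W$ and $w_1=w_2=w_4=1$, we set
\[
\Phi_j(x,t)=L^{-3/2}\sum_kw_j(k)e^{ik\cdot x-t\lambda_j(k)}c_j(k),\qquad \Phi_j(x)=\Phi_j(x,0).
\]
Further, let $\Pi_x=\Phi_2^*(x)\Phi_1^*(x)$ and
\[
\bQ=\int dx\,(\Phi_1\Phi_2\Phi_3\Phi_4)(x),\qquad
\cS=\int dx\,dy\,V(x-y)\big|a_{y,\dn}a_{x,\up}-(1-\varphi(x-y))\Pi_x\big|^2 .
\]
\end{definition}

\subsection{Heuristic ideas}\label{sec:heur}

When two slow particles of opposite spin meet, the wave function should be proportional to $1-\varphi$ in their relative coordinate. The square $\cS$ measures the failure of this picture. Our first choice is to let $\Pi_x$ remove both slow particles at the \emph{same point}. Then the remaining interaction $\bQ$ is a product of four fields at one point, and the potential enters only as a form factor of $\Phi_3$. Each field can be estimated separately, and no splitting into high and low momenta is needed in the operator bounds.

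Second order perturbation theory for $\bH_0+\bQ+\bQ^*$ produces the Huang--Yang term, together with errors of size $\rho\cN$. For $\eps=0$ the kinetic energy controls these only up to $O(\rho^{7/3}L^3)$, because excitations at the Fermi surface cost nothing. This is the central obstacle in \cite{GHNS2}. It is overcome there by improved a priori estimates and by additional terms in both squares, which renormalize the cubic part of the Hamiltonian and cancel the errors of this size.

Our second choice is the overlap. Shells around the Fermi surface are commonly used in error estimates, and one appears in the cubic transformation of \cite{CWZ}. Here the states of the shell are instead allowed to be both initial and final states of a scattering process. They then all acquire the same interaction energy per particle, and their total occupation is fixed up to $O(\cN)$ by the particle number. All other excitations cost at least $\eps$. If $\eps$ is a large multiple of $\rho$, the term $\eps\cN$ in \eqref{eq:kin} therefore absorbs every error $O(\rho\cN)$. The shells have density $O(\rho^{4/3})$, and the price we pay is the square of this density.

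\subsection{Main propositions and the proof of Theorem \ref{thm}}

\begin{proposition}[Square for the interaction]\label{prop:V}
For $0\le\eps\le\kappa^2$,
\[
\cV_{\up\dn}=\cS+\bQ+\bQ^*+(8\pi a+b)\rho_\up\rho_\dn L^3+O(\cE).
\]
\end{proposition}

\begin{proposition}[Square for the kinetic energy]\label{prop:K}
For $0\le\eps\le\kappa^2$,
\[
\bH_0+\bQ+\bQ^*\ge(I-b\rho_\up\rho_\dn)L^3-C\cE .
\]
\end{proposition}

\begin{proposition}[Trial state]\label{prop:U}
For $\eps=0$ there is a normalized $\psi\in\fh$ with $\langle\psi,\cN\psi\rangle\le C\kappa^5L^3$ and
\[
\langle\psi,(\bH_0+\bQ+\bQ^*+\cS+\cV_\parallel)\psi\rangle\le(I-b\rho_\up\rho_\dn)L^3+C\kappa^8(\ln\kappa)^2L^3 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
We have $\cS,\cV_\parallel\ge0$ and $\delta\le2\rho$. Also $\#S_\sigma\le C\delta L^3$, by Lemma \ref{lem:t} below. Adding \eqref{eq:kin} and Propositions \ref{prop:V} and \ref{prop:K}, we obtain
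\[
H_N\ge E_0+(8\pi a\rho_\up\rho_\dn+I)L^3+(\eps-C_1\rho)\cN-C_1\delta^2L^3
\]
with $C_1$ independent of $\eps$. Choose $\eps=C_1\rho$, which is at most $\kappa^2$ for small $\rho$. Then $\delta^2=(C_1+1)^2\rho^{8/3}$. Since $E_0/L^3$ converges to the first term of $e_{\rm HY}$, this is the lower bound in \eqref{eq:main}.

For $\eps=0$, \eqref{eq:kin} gives $\mathcal K\le E_0+\bH_0$, and the state of Proposition \ref{prop:U} has $\langle\psi,\cE\psi\rangle\le C\kappa^8L^3$. The upper bound now follows from Propositions \ref{prop:V} and \ref{prop:U}.
\end{proof}

\begin{remark}
The constants in the lower bound depend only on $R_0$. Applying it to $V=n\mathbf 1_{\{|x|\le R_0\}}$, whose scattering length tends to $R_0$ as $n\to\infty$, we see that the lower bound holds for hard spheres as well. We make no such claim for the upper bound.
\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{sec:pre} contains elementary bounds and identifies the integral $I$. Propositions \ref{prop:V} and \ref{prop:K} are proved in Sections \ref{sec:V} and \ref{sec:K}. This completes the lower bound, which is the part of the theorem proved in \cite{GHNS2}. Section \ref{sec:U} proves Proposition \ref{prop:U}, and so replaces the appeal to the upper bound of \cite{GHNS1}.

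\section{Preliminaries}\label{sec:pre}

\subsection{The scattering solution and time integrals}

It is standard that $0\le\varphi\le1$, that $\varphi$ is radial, and that $a\le R_0$ \cite[Appendix C]{LSSY}. Hence $W\in L^2$ is nonnegative and radial, with integral $8\pi a$ and support in $\{|x|\le R_0\}$. So $\hat W$ is real, even and bounded by $8\pi a$. Using also \eqref{eq:scat}, we have
\begin{equation}\label{eq:W}
|\hat W(q)-8\pi a|\le C\min\{|q|^2,1\},\quad
\varphi(x)=\int\frac{dq}{(2\pi)^3}\frac{\hat W(q)e^{iq\cdot x}}{2|q|^2},\quad
b=\int\frac{dq}{(2\pi)^3}\frac{\hat W(q)^2}{2|q|^2}.
\end{equation}
The identity $L^{-3}\sum_{q\in\Lambda^*}\hat W(q)^2=\|W\|_2^2$ controls the tails of the Riemann sums below, so they converge to the corresponding integrals as $L\to\infty$.

Define $n_j(t)=L^{-3}\sum_kw_j(k)^2e^{-t\lambda_j(k)}$. By \eqref{eq:CAR},
\begin{equation}\label{eq:norm}
\|\Phi_j(x,t)\|^2\le n_j(2t)\le n_j(t).
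\end{equation}

\begin{lemma}\label{lem:t}
We have $\#S_\sigma\le C\delta L^3$ and, for all $j$ and $t>0$,
\begin{equation}\label{eq:heat}
L^{-3}\sum_ke^{-t\lambda_j(k)}\le Ce^{-t\delta/2}\big(\kappa\eps+\kappa t^{-1}+t^{-3/2}\big).
\end{equation}
Moreover $n_1,n_2\le C\rho$, and $\int_0^\infty n_j(t)\,dt\le C$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
In polar coordinates $dk=2\pi|k|\,d\xi_\sigma$, so $\{|\xi_\sigma|\le s\}$ has volume at most $C(\kappa s+s^{3/2})$. If $s\ge\kappa^4$ and $L\ge C\kappa^{-3}$, the lattice cells centered in this set lie in $\{|\xi_\sigma|\le2s\}$. The set therefore contains at most $CL^3(\kappa s+s^{3/2})$ lattice points. Taking $s=\delta/\kappa$ bounds $\#S_\sigma$.

The set $\{\lambda_j\le s\}$ is empty for $s<\delta$, and is always contained in $\{|\xi_j|\le s+\eps\}$. So the left side of \eqref{eq:heat} is at most $C\int_\delta^\infty te^{-ts}(\kappa\eps+\kappa s+s^{3/2})\,ds$, which proves \eqref{eq:heat}.

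It follows that $\int_1^\infty n_j\le C(1+\kappa|\ln\delta|)\le C$. Since $|k|\le5\kappa$ on $K_1\cup K_2$, we have $n_1,n_2\le C\rho$. Finally, $\lambda_3(q)\ge|q|^2-1$ and \eqref{eq:W} give $\int_0^1n_3\le CL^{-3}\sum_q\hat W(q)^2/(1+|q|^2)\le C(b+1)$, and $b\le8\pi a$.
\end{proof}

\subsection{Some operator bounds}

For $A\subset\{1,2,3,4\}$ with complement $A^c$, and for momenta $k_A=(k_j)_{j\in A}$, we write
\[
p_A=\sum_{j\in A}k_j,\quad\lambda_A=\sum_{j\in A}\lambda_j(k_j),\quad w_A=\prod_{j\in A}w_j(k_j),\quad
c_A=\prod_{j\in A}c_j(k_j),\quad\Phi_A=\prod_{j\in A}\Phi_j .
\]
Operators are ordered by increasing $j$. Consider $X=\sum_{k_J}f(k_J)c_J$ with $J\subset\{1,2,3,4\}$ and a square-summable kernel $f$. Since there are only finitely many hole momenta, $X$ is bounded on each sector of fixed particle number. For $A\subset J$ we put
\[
X_A(k_A)=\sum_{k_{J\setminus A}}f(k_J)\,c_{J\setminus A}.
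\]

\begin{lemma}[Normal ordering]\label{lem:wick}
For two such operators $X,Y$ with the same $J$,
\[
XY^*=\sum_{A\subset J}(-1)^{|J\setminus A|}\sum_{k_A}Y_A(k_A)^*X_A(k_A).
\]
\end{lemma}

\begin{proof}
It suffices to treat monomials, by induction on $|J|$. Let $M,M'$ be monomials of equal degree in the species larger than $j$. By \eqref{eq:CAR},
\[
c_j(k)M'^*Mc_j^*(k')=M'^*c_j(k)c_j^*(k')M=\delta_{k,k'}M'^*M-(c_j(k')M')^*c_j(k)M .
\]
This is the induction step. Two $c$'s are never interchanged, so the overlap plays no role.
\end{proof}

\begin{lemma}\label{lem:pars}
Let $i\in A$ and $t>0$, and let $u$ be a square-integrable function on $\Lambda$ with values in a Hilbert space. Then
\[
L^{-3|A|}\sum_{k_A}w_A^2e^{-t\lambda_A}\Big\|\int dx\,e^{ip_A\cdot x}u(x)\Big\|^2\le C\prod_{j\in A\setminus\{i\}}n_j(t)\int dx\,\|u(x)\|^2 .
\]
\end{lemma}

\begin{proof}
Bound $w_i^2e^{-t\lambda_i}$ by $C$, sum over $k_i$ by Parseval's identity, and then sum over the other momenta.
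\end{proof}

\begin{lemma}[Pairs of fields]\label{lem:pair}
For $i<j$ and $t\ge0$,
\[
\int dx\,|\Phi_i(x,t)\Phi_j(x,t)|^2\le Cn_i(t)\,\cN+C\cE .
\]
In particular, the left side is at most $C\cE$ if $i\le2$.
\end{lemma}

\begin{proof}
Write $\Phi_j=\Phi_j'+\Phi_j''$, where $\Phi_j''$ contains the momenta in the shell. Then $\int dx\,|\Phi_j'|^2\le C\cN$ and $\|\Phi_j''\|^2\le C\delta$. Since $\Phi_i'$ and $\Phi_j''$ anticommute,
\[
\Phi_i\Phi_j=\Phi_i\Phi_j'-\Phi_j''\Phi_i'+\Phi_i''\Phi_j'' .
\]
The three terms contribute at most $Cn_i(t)\cN$, $C\delta\cN$ and $C\delta^2L^3$, respectively.
\end{proof}

The next lemma uses that the particle numbers are fixed. Let
\[
\rho_\sigma^\pm=L^{-3}\#\{\xi_\sigma\le\pm\eps\},\qquad\cM_\sigma=\sum_{k\in S_\sigma}|\hat a_{k,\sigma}|^2,\qquad\cN_j=\sum_k|c_j(k)|^2 .
\]

\begin{lemma}\label{lem:count}
Both of the operators
\[
\mathcal P_-=\rho_\up^-\rho_\dn^-L^3+\rho_\dn^-\cM_\up+\rho_\up^-\cM_\dn,\qquad
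\mathcal P_+=\rho_\up^+\rho_\dn^+L^3-\rho_\dn^+\cN_1-\rho_\up^+\cN_2
\]
are equal to $\rho_\up\rho_\dn L^3+O(\cE)$.
\end{lemma}

\begin{proof}
Put $d_\sigma^\pm=N_\sigma/L^3-\rho_\sigma^\pm=O(\delta)$. On $\fh$ we have $\cM_\sigma=d_\sigma^-L^3+O(\cN)$, $\cN_1=-d_\up^+L^3+O(\cN)$ and $\cN_2=-d_\dn^+L^3+O(\cN)$. Therefore
\[
\mathcal P_\pm=N_\up N_\dn L^{-3}-d_\up^\pm d_\dn^\pm L^3+O(\rho\cN).
\]
For large $L$ the first term differs from $\rho_\up\rho_\dn L^3$ by at most $\delta^2L^3$.
\end{proof}

\subsection{The second order energy}

With $D=\sum_{j=1}^4\lambda_j(k_j)$, define
\[
\omega=\frac{\hat W(k_3)}{L^3D}\,\mathbf 1_{\{k_1+k_2+k_3+k_4=0\}},\qquad
B=\sum_{k_1,\dots,k_4}\omega\,c_1c_2c_3c_4,\qquad E_2=\sum_{k_1,\dots,k_4}D\omega^2 .
\]
The operator $\bQ$ has the kernel $D\omega$. From $D^{-1}=\int_0^\infty e^{-tD}dt$ we get
\begin{equation}\label{eq:BA}
\begin{split}
B_A(k_A)&=L^{-3|A|/2}\,w_A\int_0^\infty dt\,e^{-t\lambda_A}\int dx\,e^{ip_A\cdot x}\,\Phi_{A^c}(x,t),\\
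\bQ_A(k_A)&=L^{-3|A|/2}\,w_A\int dx\,e^{ip_A\cdot x}\,\Phi_{A^c}(x,0).
\end{split}
\end{equation}

We often use $k_1\in K_1$, $k_2\in K_2$ and $q=k_3$ as variables, with $k_4=-k_1-k_2-q$. If $|q|\ge20\kappa$, then automatically $q\in K_3$ and $k_4\in K_4$. In this case $D\ge|q|^2/2$ and $D=2|q|^2+2q\cdot(k_1+k_2)+O(\kappa^2)$. Hence
\begin{equation}\label{eq:exp}
\frac1D=\frac1{2|q|^2}-\frac{q\cdot(k_1+k_2)}{2|q|^4}+O\Big(\frac{\kappa^2}{|q|^4}\Big)\qquad\text{for }|q|\ge20\kappa .
\end{equation}

\begin{lemma}\label{lem:E2}
We have $L^{-3}E_2=b\rho_\up^+\rho_\dn^+-I+O(\delta^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $b\rho_\up^+\rho_\dn^+-L^{-3}E_2$ converges as $L\to\infty$ to $(2\pi)^{-9}\int\hat W(q)^2\,\Gamma(q)\,dq$, where
\[
\Gamma(q)=\int_{K_1\times K_2}dk_1\,dk_2\Big(\frac1{2|q|^2}-\frac{\mathbf 1_{K_3}(q)\mathbf 1_{K_4}(k_4)}D\Big).
\]
A superscript $0$ will indicate that both $\eps$ and $\delta$ are replaced by $0$. We first show that
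\begin{equation}\label{eq:Gamma}
\int dq\,|\Gamma-\Gamma^0|\le C\delta^2 .
\end{equation}
We use that $K_1\times K_2$ and $K_1^0\times K_2^0$ differ by a set of volume $O(\kappa^3\delta)$, that $|\lambda_j-\lambda_j^0|\le\eps+\delta\le2\delta/\kappa$, and that $\kappa^4\le\delta$.

For $|q|\ge20\kappa$, the middle term in \eqref{eq:exp} integrates to zero over $k_1,k_2$. Also $|1/D-1/D^0|\le C\delta\kappa^{-1}|q|^{-4}$. Thus
\[
|\Gamma^0(q)|\le C\kappa^8|q|^{-4},\qquad|\Gamma(q)-\Gamma^0(q)|\le C\kappa^5\delta|q|^{-4},
\]
and this region contributes $O(\kappa^4\delta)$ to \eqref{eq:Gamma}.

For $|q|<20\kappa$, the term $1/(2|q|^2)$ also contributes $O(\kappa^4\delta)$. In the other term all momenta lie in the ball $\{|k|\le30\kappa\}$. Its integrand is $\int_0^\infty dt\prod_j\theta_j(k_j)$, where $\theta_j$ is the restriction of $\mathbf 1_{K_j}e^{-t\lambda_j}$ to this ball. The shell has volume $O(\delta)$, and the integral of $e^{-t(|\xi_j|-\eps)}$ over the rest of the ball is at most $C\kappa/t$. Off the shell, $|\theta_j-\theta_j^0|\le2t\delta\kappa^{-1}e^{-t(|\xi_j|-\eps)}$. With $\mu(t)=\min\{\kappa^3,\kappa/t\}$ we conclude that
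\[
\|\theta_j^0\|_1\le C\mu(t),\qquad\|\theta_j\|_1\le C\big(\mu(t)+\delta e^{-t\delta}\big),\qquad\|\theta_j-\theta_j^0\|_1\le C\delta .
\]
Now $\prod_j\theta_j-\prod_j\theta_j^0$ is a sum of four products, each with one factor $\theta_j-\theta_j^0$. Any three of the momenta can serve as integration variables. We may therefore bound one of the other factors by $1$ and the remaining three in $L^1$. The result is at most $C\delta\int_0^\infty(\mu+\delta e^{-t\delta})^2dt\le C\delta^2$, which proves \eqref{eq:Gamma}.

In the same way, $\int_{|q|<20\kappa}|\Gamma^0|\le C\kappa^7+C\int_0^\infty\mu^3\,dt\le C\kappa^7$. Together with \eqref{eq:W} and the bound on $\Gamma^0$ for large $q$, this gives $\int|\hat W^2-(8\pi a)^2|\,|\Gamma^0|\le C\kappa^8$.

It remains to check that $(8\pi a)^2(2\pi)^{-9}\int\Gamma^0=I$. The prefactor is $a^2/(8\pi^7)$. Cut off this integral at $|q|<P$, and \eqref{eq:I} at $|p|<P$. The first terms of the two integrands then give equal contributions. Under the substitution $k_1=-r$, $k_2=-r'$, $q=r'-p$, the second terms coincide, but they are integrated over $\{|q|<P\}$ and $\{|q-r'|<P\}$, respectively. These balls have equal volume. Their symmetric difference has volume $O(P^2)$, and on it $1/D^0=1/(2P^2)+O(P^{-3})$. So the discrepancy vanishes as $P\to\infty$.
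\end{proof}

\section{Completion of the square for the interaction}\label{sec:V}

\begin{proof}[Proof of Proposition \ref{prop:V}]
For $j=1,2$ let $h_j(x)=L^{-3/2}\sum_{k\notin S_j}w_{5-j}(k)e^{ik\cdot x}c_j(k)$. Then $\|h_j\|^2\le C\rho$ and $\int dx\,|h_j|^2\le C\cN$. Moreover
\[
a_{x,\up}=\Phi_4(x)+h_1^*(x),\qquad\int dy\,W(x-y)a_{y,\dn}=\Phi_3(x)+h_2^*(x).
\]
We expand the square in $\cS$ and use $\int V(1-\varphi)^2=8\pi a-b$. With all fields taken at the point $x$, this gives
\begin{equation}\label{eq:VS}
\cV_{\up\dn}-\cS=\int dx\,\Big(\Phi_1\Phi_2(\Phi_3+h_2^*)(\Phi_4+h_1^*)+{\rm h.c.}\Big)-(8\pi a-b)\int dx\,|\Pi_x|^2 .
\end{equation}
By \eqref{eq:CAR} and Lemma \ref{lem:pair},
\[
\int dx\,|\Pi_x|^2=\int dx\,(\rho_\up^+-|\Phi_1|^2)(\rho_\dn^+-|\Phi_2|^2)=\mathcal P_++\int dx\,|\Phi_1\Phi_2|^2=\mathcal P_++O(\cE).
\]

In the first term of \eqref{eq:VS} we move $h_1^*$ and $h_2^*$ to the left. The only nonzero anticommutators that arise are $\beta_1=\{\Phi_1,h_1^*\}=\rho_\up^-$ and $\beta_2=\{\Phi_2,h_2^*\}=(8\pi a+O(\kappa^2))\rho_\dn^-$. We find
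\begin{align*}
\Phi_1\Phi_2(\Phi_3+h_2^*)(\Phi_4+h_1^*)={}&\Phi_1\Phi_2\Phi_3\Phi_4+\big(\beta_1\beta_2+\beta_2\Phi_1\Phi_4+\beta_1\Phi_2\Phi_3\big)\\
&-\beta_2h_1^*\Phi_1-\beta_1h_2^*\Phi_2\\
&+h_2^*\Phi_1(\Phi_2\Phi_4)-h_1^*\Phi_1(\Phi_2\Phi_3)+h_2^*h_1^*(\Phi_1\Phi_2).
\end{align*}
We have $\int dx\,\Phi_1\Phi_4=\cM_\up$ and $\int dx\,\Phi_2\Phi_3=\sum_{k\in S_\dn}\hat W(k)|\hat a_{k,\dn}|^2$. So by \eqref{eq:W} the first line integrates to $\bQ+8\pi a\,\mathcal P_-+O(\kappa^8L^3)$.

The second line integrates to $O(\rho\cN)$, since $\int dx\,h_j^*\Phi_j=\sum_{k\notin S_j}w_{5-j}(k)|c_j(k)|^2$.

Each term in the third line has the form $h_j^*XY$, where $\|X\|^2\le C\rho$ and $Y$ is the pair in parentheses. By the Cauchy--Schwarz inequality its integral is $O(\rho\cN+\int dx\,|Y|^2)$, which is $O(\cE)$ by Lemma \ref{lem:pair}.

Altogether, $\cV_{\up\dn}-\cS=\bQ+\bQ^*+16\pi a\,\mathcal P_--(8\pi a-b)\mathcal P_++O(\cE)$. Lemma \ref{lem:count} completes the proof.
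\end{proof}

\section{Completion of the square for the kinetic energy}\label{sec:K}

\begin{proof}[Proof of Proposition \ref{prop:K}]
We expand the left side of
\begin{equation}\label{eq:square}
\sum_{j=1}^4\sum_k\lambda_j(k)\,\big|c_j(k)+(-1)^jB_{\{j\}}(k)^*\big|^2\ge0 .
\end{equation}
The terms $\lambda_j|c_j|^2$ sum to $\bH_0$. The cross terms are
\[
\sum_{k_1,\dots,k_4}\omega\sum_{j=1}^4\lambda_j(k_j)\,(-1)^jc_{\{j\}^c}\,c_j(k_j)+{\rm h.c.}
\]
If the four factors anticommute, the inner sum equals $Dc_1c_2c_3c_4$. They fail to anticommute only if $k_1+k_4=0=k_2+k_3$, which forces $k_1\in S_\up$ and $k_2\in S_\dn$. There are $O(\delta^2L^6)$ such terms, each of norm $O(L^{-3})$. Hence the cross terms sum to $\bQ+\bQ^*+O(\delta^2L^3)$.

To the remaining terms $B_{\{j\}}B_{\{j\}}^*$ we apply Lemma \ref{lem:wick}. The term of degree six is $-|B_{\{j\}}|^2\le0$, and we drop it. With
\[
\cR_A=\sum_{k_A}\lambda_A\,|B_A(k_A)|^2\ge0,\qquad\text{so that}\quad\cR_{\{1,2,3,4\}}=E_2,
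\]
we obtain from \eqref{eq:square}
\begin{equation}\label{eq:sos}
\bH_0+\bQ+\bQ^*\ge-E_2+\sum_{|A|=3}\cR_A-\sum_{|A|=2}\cR_A-C\delta^2L^3 .
\end{equation}

\medskip\noindent{\bf The terms with $|A|=2$.} The Cauchy--Schwarz inequality gives
\[
\lambda\,\Big|\int_0^\infty e^{-t\lambda}X_t\,dt\Big|^2\le\int_0^\infty e^{-t\lambda}|X_t|^2\,dt .
\]
We apply this to \eqref{eq:BA}, and then use Lemmas \ref{lem:pars} and \ref{lem:pair}. With $l=\min A$ and $m=\min A^c$, we get
\[
\cR_A\le C\int_0^\infty dt\,n_l(t)\int dx\,|\Phi_{A^c}(x,t)|^2\le C\int_0^\infty dt\,n_l(t)\big(n_m(t)\cN+\cE\big).
\]
One of $l,m$ equals $1$, and the other is $2$ or $3$. So Lemma \ref{lem:t} gives $\int n_l\le C$ and $\int n_ln_m\le C\rho$. Hence $\cR_A\le C\cE$ for all six sets $A$.

\medskip\noindent{\bf The terms with $|A|=3$.} We drop $\cR_{\{1,2,3\}}$ and $\cR_{\{1,2,4\}}$. In
\[
\cR_{\{2,3,4\}}=\sum_{k_1}|c_1(k_1)|^2\sum_{k_2,k_3,k_4}\big(D-\lambda_1(k_1)\big)\,\omega^2
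\]
all summands are nonnegative, and we keep only those with $|q|\ge20\kappa$, where $q=k_3$. Since $\lambda_1\le C\kappa^2$ on $K_1$, the expansion \eqref{eq:exp} also holds for $(D-\lambda_1)/D^2$. Its middle term is odd in $q$ and sums to zero. By \eqref{eq:W}, the inner sum is therefore at least
\[
\rho_\dn^+\,L^{-3}\sum_{|q|\ge20\kappa}\Big(\frac{\hat W(q)^2}{2|q|^2}-\frac{C\kappa^2}{|q|^4}\Big)\ge b\rho_\dn^+-C\kappa^4 .
\]
As $\kappa^4\cN_1\le\kappa^4(\cN+\#S_\up)\le C\cE$, we obtain $\cR_{\{2,3,4\}}\ge b\rho_\dn^+\cN_1-C\cE$. In the same way, $\cR_{\{1,3,4\}}\ge b\rho_\up^+\cN_2-C\cE$.

\medskip\noindent{\bf Conclusion.} Inserting these bounds and Lemma \ref{lem:E2} into \eqref{eq:sos} yields
\[
\bH_0+\bQ+\bQ^*\ge IL^3-b\,\mathcal P_+-C\cE .
\]
The claim follows from Lemma \ref{lem:count}.
\end{proof}

\section{The trial state}\label{sec:U}

In this section $\eps=0$ and $\delta=\kappa^4$, constants may depend on $V$, and $\ell=|\ln\kappa|$. The shells are empty. Hence all the $c_j(k)$ anticommute with each other and annihilate the filled Fermi sea $\psi_0\in\fh$. We define
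\[
\psi_s=e^{sG}\psi_0,\qquad G=B-B^*,\qquad0\le s\le1,
\]
and write $\langle X\rangle_s=\langle\psi_s,X\psi_s\rangle$. The trial state is $\psi_1$.

The operator $B$ conserves the momentum and both particle numbers, so $\psi_s$ is a translation invariant vector in $\fh$. Since $\hat W$ is square-summable, $\omega$ is summable. Thus $G$ is bounded, both on Fock space and for the $\ell^1$-norm of the coefficients in the basis of plane-wave Slater determinants. So $\psi_s$ has summable coefficients, and annihilation fields can be applied to it pointwise. Since $[\bH_0,B]=-\bQ$ is bounded on $\fh$, the vector $\psi_s$ lies in the domain of $\bH_0$. These facts justify the computations below.

\subsection{Bounds on the fields}

Put $\nu_j=n_j^{1/2}$. Then $\nu_1,\nu_2\le C\kappa^{3/2}$ and $\nu_3\le\|W\|_2$. By \eqref{eq:heat}, every $\nu_j(t)$ is at most $Ct^{-3/4}$ for $t\le\kappa^{-2}$, and at most $C(\kappa/t)^{1/2}e^{-t\kappa^4/4}$ for $t\ge\kappa^{-2}$. Consequently, for $h\in\{1,2\}$ and any $j$,
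\begin{equation}\label{eq:nu}
\int_0^\infty\nu_h\nu_j\,dt\le C\kappa\ell,\qquad\int_0^\infty\nu_3\nu_4\,dt\le C,\qquad\int_0^\infty\nu_1\nu_2\nu_3\,dt\le C\kappa^{5/2}.
\end{equation}
In particular, for distinct $i,j,l$,
\begin{equation}\label{eq:nu2}
\int_0^\infty\nu_i\nu_j\,dt\le C,\qquad\int_0^\infty\nu_i\nu_j\nu_l\,dt\le C\kappa^{3/2}.
\end{equation}

We also need the fields without form factor, $\chi_j(x)=L^{-3/2}\sum_ke^{ik\cdot x}c_j(k)$. In terms of these, $a_{x,\up}=\chi_4(x)+\chi_1^*(x)$, $a_{x,\dn}=\chi_3(x)+\chi_2^*(x)$ and $\Pi_x=\chi_2^*(x)\chi_1^*(x)$. Let $T_j(x)=[B,\chi_j^*(x)]$, so that
\begin{equation}\label{eq:comm}
[\chi_j(x),G]=-T_j^*(x),\qquad[\chi_j^*(x),G]=-T_j(x).
\end{equation}
By \eqref{eq:BA} with $A=\emptyset$,
\begin{equation}\label{eq:T}
T_j(x)=(-1)^j\int_0^\infty dt\int dz\,g_j(z-x,t)\,\Phi_{\{j\}^c}(z,t),
\end{equation}
where $g_j(z,t)=L^{-3}\sum_kw_j(k)e^{ik\cdot z-t\lambda_j(k)}$. The function $g_j(\cdot,t)$ has uniformly bounded Fourier coefficients, and $\|g_j(\cdot,t)\|_2\le\nu_j(t)$.

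\begin{lemma}\label{lem:fields}
We have $\langle\cN\rangle_s\le C\kappa^5L^3$. Moreover, uniformly in all arguments,
\begin{align}
\|\chi_j(x)\psi_s\|+\|\Phi_j(x,t)\psi_s\|+\|T_j(x)\psi_s\|&\le C\kappa^{5/2},\label{eq:f1}\\
\|\{\chi_i^*(y),T_j(x)\}\psi_s\|&\le C\kappa^4,\label{eq:f2}\\
\|T_j(x)\|&\le C\kappa^{3/2}.\label{eq:f3}
\end{align}
\end{lemma}

\begin{proof}
We have $[\cN,G]=-4(B+B^*)$. By \eqref{eq:BA}, \eqref{eq:norm} and \eqref{eq:nu},
\[
|\partial_s\langle\cN\rangle_s|\le8\int_0^\infty dt\,\nu_1\nu_2\nu_3\int dx\,\|\Phi_4(x,t)\psi_s\|\le C\kappa^{5/2}L^{3/2}\langle\cN\rangle_s^{1/2}.
\]
Since $\langle\cN\rangle_0=0$, the first claim follows.

By translation invariance, each norm in \eqref{eq:f1} equals its root mean square over $x$. The first two are therefore at most $CL^{-3/2}\langle\cN\rangle_s^{1/2}$. Convolution with $g_j$ is uniformly bounded on $L^2$, so the third is at most $C\int_0^\infty dt\,\|\Phi_{\{j\}^c}(0,t)\psi_s\|$. Here we let the last field act on $\psi_s$, bound the other two in norm, and use \eqref{eq:nu2}. This proves \eqref{eq:f1}.

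The anticommutator in \eqref{eq:f2} vanishes for $i=j$. Otherwise it equals
\[
\pm\int_0^\infty dt\int dz\,g_i(z-y,t)\,g_j(z-x,t)\,\Phi_l(z,t)\Phi_m(z,t),
\]
where $l<m$ are the other two indices. Applied to $\psi_s$, it gives a vector of norm at most $C\kappa^{5/2}\int\nu_i\nu_j\nu_l\,dt\le C\kappa^4$.

For \eqref{eq:f3}, fix $t$, let $J=\{j\}^c$, and let $X$ be the $z$-integral in \eqref{eq:T}. We drop the negative terms in Lemma \ref{lem:wick} and use Parseval's identity. On all of Fock space this gives
\[
XX^*\le\sum_{k_J}|X_J(k_J)|^2+\sum_{i\in J}\sum_k|X_{\{i\}}(k)|^2\le C\prod_{l\in J}n_l(t)+C\sum_{i\in J}n_j(t)\prod_{l\in J\setminus\{i\}}n_l(t).
\]
Taking square roots and integrating over $t$ with \eqref{eq:nu2} proves the claim.
\end{proof}

\subsection{Correlations at short distance}

\begin{lemma}\label{lem:corr}
Let $|x-y|\le R_0$ and $Y_s=\chi_3(y)\chi_4(x)+s\varphi(x-y)\Pi_x$. Then
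\[
\|Y_s\psi_s\|\le C\kappa^4\ell,\qquad\|\chi_j(y)\chi_j(x)\psi_s\|\le C\kappa^4\quad\text{for }j=3,4 .
\]
\end{lemma}

\begin{proof}
We differentiate $e^{-sG}Y_s\psi_s$ and use $Y_0\psi_0=0$. This gives
\begin{equation}\label{eq:duh}
\|Y_s\psi_s\|\le\int_0^sd\tau\,\big\|(\partial_\tau Y_\tau+[Y_\tau,G])\psi_\tau\big\|.
\end{equation}
The same inequality holds with $\chi_j(y)\chi_j(x)$ in place of $Y_s$. By \eqref{eq:comm} and $\{\chi_j,T_j^*\}=0$,
\[
[\chi_j(y)\chi_j(x),G]=T_j^*(x)\chi_j(y)-T_j^*(y)\chi_j(x).
\]
So the second claim follows from \eqref{eq:f1} and \eqref{eq:f3}.

For the first claim, set $Z=\varphi(x-y)\chi_1(x)\chi_2(x)-\{\chi_3^*(y),T_4(x)\}$. Then \eqref{eq:comm} gives
\begin{align*}
\partial_\tau Y_\tau+[Y_\tau,G]={}&Z^*+T_4^*(x)\chi_3(y)-T_3^*(y)\chi_4(x)\\
&+\tau\varphi(x-y)\big(\chi_1^*T_2-\chi_2^*T_1-\{\chi_1^*,T_2\}\big)(x).
\end{align*}
By Lemma \ref{lem:fields} and $\|\chi_1\|,\|\chi_2\|\le C\kappa^{3/2}$, every term except $Z^*$ maps $\psi_\tau$ to a vector of norm $O(\kappa^4)$. For the same reason $\|Z\psi_\tau\|\le C\kappa^4$.

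To pass from $Z$ to $Z^*$, write
\[
Z=L^{-3}\sum_{k_1,k_2}(\varphi-\varphi_{k_1,k_2})(x-y)\,e^{i(k_1+k_2)\cdot x}c_1(k_1)c_2(k_2),\qquad
\varphi_{k_1,k_2}(z)=\sum_{k_3,k_4}\omega\,e^{ik_3\cdot z}.
\]
We compare $\varphi_{k_1,k_2}$ with the formula for $\varphi$ in \eqref{eq:W}, writing $q=k_3$. The momenta $|q|<20\kappa$ contribute $O(\kappa)$ to $\varphi$. To $\varphi_{k_1,k_2}$ they contribute at most
\[
\frac C{L^3}\sum_{|q|<20\kappa}\frac1{\lambda_3(q)}\le C\int_0^{\kappa^{-2}}\kappa^3\,dt+C\int_{\kappa^{-2}}^\infty\frac\kappa t\,e^{-t\kappa^4/2}\,dt\le C\kappa\ell,
\]
by \eqref{eq:heat}. For $|q|\ge20\kappa$, \eqref{eq:exp} lets us replace $1/D$ by $1/(2|q|^2)$. Since $\hat W$ is bounded and $W\in L^2$, the error is at most $C\kappa L^{-3}\sum_{|q|\ge20\kappa}|\hat W(q)||q|^{-3}\le C\kappa\ell$. The resulting Riemann sum does not depend on $k_1,k_2$, and converges uniformly for $|z|\le R_0$.

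Hence $|\varphi-\varphi_{k_1,k_2}|\le C\kappa\ell$ for $|z|\le R_0$. Lemma \ref{lem:wick} now gives $ZZ^*\le Z^*Z+C\kappa^8\ell^2$. So $\|Z^*\psi_\tau\|\le C\kappa^4\ell$, and \eqref{eq:duh} proves the first claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:U}}

\begin{proof}
We take $\psi=\psi_1$. The bound on $\cN$ is part of Lemma \ref{lem:fields}.

\medskip\noindent{\bf The terms $\cS$ and $\cV_\parallel$.} We have
\begin{align*}
a_{y,\dn}a_{x,\up}-(1-\varphi(x-y))\Pi_x={}&Y_1+\chi_2^*(y)\chi_4(x)-\chi_1^*(x)\chi_3(y)\\
&+\big(\chi_2^*(y)-\chi_2^*(x)\big)\chi_1^*(x).
\end{align*}
Since $\chi_1^*(x)^2=0$, we also have
\[
a_{y,\up}a_{x,\up}=\chi_4(y)\chi_4(x)+\chi_1^*(y)\chi_4(x)-\chi_1^*(x)\chi_4(y)+\big(\chi_1^*(y)-\chi_1^*(x)\big)\chi_1^*(x),
\]
and likewise for spin $\dn$. For $h=1,2$ and $|x-y|\le R_0$, we have $\|\chi_h(x)\|\le C\kappa^{3/2}$ and $\|\chi_h(y)-\chi_h(x)\|\le C\kappa^{5/2}$. By Lemma \ref{lem:corr} and \eqref{eq:f1}, each term on the right therefore maps $\psi_1$ to a vector of norm $O(\kappa^4\ell)$. Thus $\langle\cS+\cV_\parallel\rangle_1\le C\kappa^8\ell^2L^3$.

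\medskip\noindent{\bf The term $\bH_0+\bQ+\bQ^*$.} We have
\[
\partial_s\langle\bH_0\rangle_s=-\langle\bQ+\bQ^*\rangle_s,\qquad
\partial_s\langle\bQ+\bQ^*\rangle_s=-2\operatorname{Re}\langle[\bQ,B^*]\rangle_s .
\]
Differentiating $\langle\bH_0+s(\bQ+\bQ^*)\rangle_s$, which vanishes at $s=0$, we obtain
\begin{equation}\label{eq:energy}
\langle\bH_0+\bQ+\bQ^*\rangle_1=-2\int_0^1ds\,s\operatorname{Re}\langle[\bQ,B^*]\rangle_s .
\end{equation}
By Lemma \ref{lem:wick},
\[
[\bQ,B^*]=E_2+\sum_{1\le|A|\le3}(-1)^{|A|}\sum_{k_A}B_A(k_A)^*\bQ_A(k_A).
\]
We insert \eqref{eq:BA} and use the Cauchy--Schwarz inequality in $k_A$. By Lemma \ref{lem:pars} with $i=\max A$ and translation invariance, the expectation of the term indexed by $A$ is bounded in absolute value by
\begin{equation}\label{eq:last}
CL^3\int_0^\infty dt\prod_{j\in A\setminus\{\max A\}}n_j(t)\;\|\Phi_{A^c}(0,t)\psi_s\|\,\|\Phi_{A^c}(0,0)\psi_s\| .
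\end{equation}
The last field in $\Phi_{A^c}$ acts on $\psi_s$ and gives a factor $C\kappa^{5/2}$ in each norm, by \eqref{eq:f1}. A hole species $h\in\{1,2\}$ other than $\max A$ and $\max A^c$ contributes at most $C\kappa^{3/2}\nu_h(t)\le C\kappa^3$ in total, whether or not it belongs to $A$. There are three cases.
\begin{itemize}
\item If $A$ contains exactly one of $3$ and $4$, the integrand is at most $C\kappa^8\nu_1\nu_2$.
\item If $A$ contains both, the integrand is at most $C\kappa^8n_3$.
\item If $A$ contains neither, we use $\|\Phi_3(0,t)\Phi_4(0,t)\psi_s\|\le C\kappa^{5/2}\nu_3(t)$. At $t=0$, Lemma \ref{lem:corr} and $\|\Pi_x\|\le C\kappa^3$ give the better bound
\[
\|\Phi_3(x)\Phi_4(x)\psi_s\|\le\int dy\,W(x-y)\|\chi_3(y)\chi_4(x)\psi_s\|\le C\kappa^3 .
\]
So the integrand is at most $C\kappa^7\nu_h\nu_3$ for some $h\in\{1,2\}$.
\end{itemize}
By \eqref{eq:nu} and Lemma \ref{lem:t}, the expression \eqref{eq:last} is $O(\kappa^8\ell L^3)$ in every case. With \eqref{eq:energy} and Lemma \ref{lem:E2} we conclude that
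\[
\langle\bH_0+\bQ+\bQ^*\rangle_1=-E_2+O(\kappa^8\ell L^3)=(I-b\rho_\up\rho_\dn)L^3+O(\kappa^8\ell L^3).
\]
This proves Proposition \ref{prop:U}, and with it Theorem \ref{thm}.
\end{proof}

\end{document}
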